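# Unimodality of subtree counts and the zeros of the subtree polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jamison asked when the numbers $s_2,\dots,s_n$ of subtrees of each order in an $n$-vertex tree are unimodal, and whether they always are when no vertex has degree 2. We prove that this holds for all sufficiently large such trees. More generally, it holds whenever every bare path has length at most $cn^{1/3}$, and this threshold is sharp up to the constant. The proof also gives a zero-free sector of optimal order for the subtree polynomial and a quantitative central limit theorem. Finally, we disprove both inequalities in the annulus conjecture of Brown and Mol.

## 1. Introduction

Let $T$ be a tree of order $n\ge2$, and let $s_k$ be its number of $k$-vertex subtrees. Its *subtree polynomial* is $\Phi_T(z)=\sum_k s_kz^k$ [7], and the zeros of $\Phi_T$ are called *subtree roots*. A path is *bare* if all its interior vertices have degree 2 in $T$. Let $L(T)$ be the largest number of edges in a bare path. Thus $L(T)=1$ exactly when $T$ is *series-reduced*, that is, has no vertex of degree 2.

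**Previous results.** Jamison asked when $s_2,\dots,s_n$ is unimodal, and in particular whether it is unimodal for series-reduced trees (see [11] and [3]). The strongest general result I know in this direction is due to Ralaivaosaona and Wagner [11]. They proved that the order of a random subtree is asymptotically Gaussian when a positive proportion of the vertices are leaves and $L(T)\le n^{1/2-\varepsilon}$. Such a limit theorem does not determine the signs of $s_{k+1}-s_k$.

Brown and Mol [3] proved that subtree roots satisfy $|z|\le1+\sqrt[3]3$. They conjectured the bound $|z|\le 1+(n-1)^{1/(n-1)}$, which Jin, Ma and Wang [8] recently proved. They also made the stronger conjecture, left open in [8], that

$$\tfrac12\le|z+\tfrac12|\le\tfrac12+(n-1)^{1/(n-1)}.\tag{A}$$

They asked as well whether subtree roots are dense in the annulus $\frac12\le|z+\frac12|\le\frac32$.

**New results.** Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

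**Theorem 1.**

(a) If $n\ge C\,L(T)^3$, then $s_2,\dots,s_n$ is unimodal. In particular, this holds for all but finitely many series-reduced trees.

(b) For every sufficiently large $n$, some tree of order $n$ with $L(T)\le Cn^{1/3}$ has $s_2,\dots,s_n$ not unimodal.

I have not computed the constant in (a), and the finitely many remaining series-reduced trees are not settled here. For every series-reduced tree, Lemma 2.3 applied at a centroid gives $s_2\le\dots\le s_{\lceil n/2\rceil}$.

**Theorem 2.** Let $L=L(T)$, and let $T$ have $\ell$ leaves.

(a) $\Phi_T$ has no zero with $|z|\ge e^{-c/L}$ and $|\arg z|\le c/L$. The order $1/L$ of the angle is best possible.

(b) Let $Y$ be the order of a uniformly random subtree, and let $\mathcal N$ be the standard normal distribution function. Then
$$\sup_t\Big|\mathbb P\big(Y\le \mathbb EY+t\sqrt{\operatorname{Var}Y}\big)-\mathcal N(t)\Big|\le CL/\sqrt\ell .$$

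Part (b) gives a Gaussian limit under the single hypothesis $L=o(\sqrt\ell)$.

**Theorem 3.**

(a) Subtree roots are dense in the disc $|z+1|\le1$. Hence the lower bound in (A) is false.

(b) There are trees of order tending to infinity with subtree roots converging to a point of real part greater than 1. Hence the upper bound in (A) is false.

(c) Some neighbourhood of $-\frac12+\frac32i$ contains only finitely many subtree roots. Hence subtree roots are not dense in the annulus $\frac12\le|z+\frac12|\le\frac32$.

**Method.** We weight a subtree $S$ by $x^{|S|}$. For $e^{-1/(12L)}\le x\le4$, a zero-free region and Fourier inversion give strict log-concavity at the weighted mean. This general strategy is classical; see [9, 10].

These weights need not reach all coefficients above $n/2$, so a different argument is required below that range. A first-crossing argument shows that the coefficients grow on scale $L$ (Lemma 4.2). A double count shows that a single non-increasing step would prevent growth on scale $\sqrt{n/L}$ (Lemma 2.2). The two statements are incompatible when $n\ge CL^3$.

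## 2. Counting ideals

An *ideal* of a rooted forest $R$ is a vertex set, possibly empty, that is closed under taking parents. Let $g_k=g_k(R)$ count the ideals of size $k$, and put $G_R(z)=\sum_k g_kz^k$. This polynomial is multiplicative over components.

Let $T_v$ consist of $v$ and its descendants. Write $n_v=|T_v|$, $G_v=G_{T_v}$ and $F_v=G_v-1$. Then

$$F_v=z\prod_{u\text{ child of }v}G_u,\qquad \Phi_T=\sum_vF_v\quad\text{for any rooting of }T.\tag{1}$$

A *leaf* of a rooted forest is a childless vertex. Call $R$ *$L$-branching* if no descending path consists of $L$ vertices each having exactly one child. Disjoint unions of trees $T_v$ inherit this property. A tree $T$ rooted at a vertex of degree at least 3 is $L(T)$-branching.

An $L$-branching tree with $\ell$ leaves has at most $2\ell-1$ vertices whose number of children is not 1. So its order is at most $2L\ell$.

A vertex is *addable* to an ideal $S$ if it lies outside $S$ and adding it gives an ideal. It is *deletable* if it lies in $S$ and deleting it gives an ideal. Let $a(S)$ and $d(S)$ count these vertices. Adding a vertex increases $d$ by 0 or 1. In an $L$-branching tree, $S$ together with its addable vertices is again $L$-branching. Hence

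$$|S|\le 2L\big(a(S)+\#\{\text{leaves of the tree lying in }S\}\big)\le2L\big(a(S)+d(S)\big).\tag{2}$$

**Lemma 2.1.** Let an $L$-branching rooted tree have $m$ vertices and $\ell$ leaves. If $0\le j\le\max(4m/5,\;m-\ell/2)$, then $g_j\ge\frac12e^{j/(6L)}$.

*Proof.* Put $t=\lfloor j/(4L)\rfloor$. Then $2t\le\ell$ and $j+t\le m$. It suffices to prove $g_j\ge2^t$, and we may assume $t\ge1$.

Let $S$ be a nonempty ideal with $d(S)<\ell$. We can increase $d(S)$ by adding at most $L+1$ vertices. If a non-deletable vertex of $S$ has a child outside $S$, add that child. Otherwise every leaf lies in $T_v$ for some deletable $v$, so one such $T_v$ has at least two leaves. Descend from $v$ to the first vertex with at least two children, and add this path and two of those children.

Starting from the root, we obtain an ideal with $d\ge2t$ and size at most $2t(L+1)\le j$. Extend it to size $j+t$ and then delete any $t$ of its deletable vertices. This gives $g_j\ge\binom{2t}t\ge2^t$. ∎

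Fix the notation $x_0=e^{-1/(12L)}$. For $x\ge x_0$ and $j$ as in the lemma,

$$g_jx^j\ge\tfrac12e^{j/(12L)}.\tag{3}$$

If $m\ge20$, the interval $[m/4,m/2]$ contains at least $m/5$ integers. Summing over them gives

$$G(x)-1\ge\tfrac{m}{10}e^{m/(48L)}.\tag{4}$$

**Lemma 2.2.** In an $L$-branching rooted tree of order at least $k\ge1$, suppose that $g_{k+1}\le(1+2L/k)g_k$. Then
$$g_{k-j}\ge(1-10Lj^2/k)\,g_k\qquad(0\le j\le k).$$

*Proof.* Let $S$ be a uniformly random ideal of size $k$. Write $a=a(S)$, $d=d(S)$, $\xi=a/(a+d+1)$ and $t=k/(2L)$. By (2), $a+d\ge t$. Double counting gives
$$\frac{g_{k+1}}{g_k}=\mathbb E\sum_{v\text{ addable}}\frac1{d(S\cup\{v\})}\ge\mathbb E\frac a{d+1}=\mathbb E\frac\xi{1-\xi}.$$
The left side is at most $1+1/t$, so Jensen's inequality gives $\mathbb E\xi\le\frac12+\frac1{4t}$.

Let $j\ge1$. Deleting $j$ of the $d$ deletable vertices produces an ideal $S'$ with $a(S')\le a+j$. Each $S'$ arises in at most $\binom{a(S')}j$ ways. Therefore
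$$\frac{g_{k-j}}{g_k}\ge\mathbb E\frac{\binom dj}{\binom{a+j}j}\ge\mathbb E\Big(\frac{(d+1-j)_+}{a+j}\Big)^j\ge\mathbb Ef(\xi+j/t),$$
where $f(y)=(1/y-1)_+^j$. The function $f$ is decreasing and convex on $(0,\infty)$, and its tangent at $\frac12$ gives $f(y)\ge1-4j(y-\frac12)$. So the last expectation is at least $1-5j^2/t$. ∎

**Lemma 2.3.** Let $T$ be any tree of order $n$ with a vertex $r$ of degree at least 3. Suppose every component of $T-r$ has order at most $N$, where $N\ge(n-1)/2$. Then $s_k\le s_{k+1}$ for $2\le k\le n-1-N$.

*Proof.* Root $T$ at $r$. Consider the $k$-vertex subtrees whose top vertex is neither $r$ nor a child of $r$. Adding the parent of the top vertex maps them injectively to $(k+1)$-vertex subtrees avoiding $r$. Hence
$$s_{k+1}-s_k\ge[z^k]\Big((1-z)\prod_uG_u-\sum_uG_u\Big),$$
where $u$ runs over the children of $r$.

By repeatedly merging the two smallest groups, arrange the components of $T-r$ into three nonempty forests of orders $N\ge n_1\ge n_2\ge n_3$. Let $H_1,H_2,H_3$ be their ideal polynomials. Since $\sum_u[z^k]G_u\le\sum_i[z^k]H_i$, it suffices to prove

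$$[z^k](1-z)H_1H_2H_3\ge[z^k](H_1+H_2+H_3).\tag{5}$$

We use the chain decomposition idea of [4]. Call $[p,q]=z^p+\dots+z^q$ a *block* with centre $(p+q)/2$. The product $[p,q][p',q']$ is a sum of blocks centred at the sum of the two centres, and one of them is $[p+p',q+q']$. By (1) and induction, a forest of order $m$ therefore satisfies

$$G_R=[0,m]+(\text{a sum of blocks with centres at least }m/2).\tag{6}$$

Write $H_i=[0,n_i]+D_i$ accordingly. Then $H_1H_2H_3$ equals
$$\prod_i[0,n_i]+\sum_iD_i\cdot[0,n-1-n_i]$$
plus a sum of blocks with centres at least $(n-1)/2\ge k$. These further blocks contribute nonnegatively to the left side of (5). Since $k\le n-1-n_i$, the term containing $D_i$ contributes exactly $[z^k]D_i$. For the same reason, the first term contributes
$$k+1-\sum_i(k-n_i)_+.$$

It remains to compare this with $p=\#\{i:n_i\ge k\}$. For $p=3,2,1,0$, it equals $k+1$, $n_3+1$, $n_2+n_3+1-k$ and $n-2k$, respectively. In each case it is at least $p$. ∎

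## 3. Random ideals

For $x>0$, choose an ideal $S$ of $R$ with probability $x^{|S|}/G_R(x)$. Let $X=|S|$ have mean $\mu$ and variance $\sigma^2$. Put
$$\varphi(\theta)=\mathbb Ee^{i\theta(X-\mu)},\qquad\vartheta=\min(|\theta|,1/L)\qquad(|\theta|\le\pi).$$
Different components of $R$ are independent.

**Lemma 3.1.** If $x\ge1$, the hazard rate $h_j=\mathbb P(X=j)/\mathbb P(X\ge j)$ is nondecreasing for $0\le j\le|R|$.

*Proof.* Joining the components of $R$ to a new root shifts the hazard sequence by one place. The new first term is $1/(1+xG_R(x))$, which is at most the old first term $1/G_R(x)$. So it remains to show that the property is preserved by independent sums. This is the discrete form of a theorem of Barlow, Marshall and Proschan [1], and we include a proof.

The property says that the tail sequence is log-concave on $\mathbb Z$. Let $P_i$ and $Q_i$ be the tails of two independent variables with this property, and put $p_i=P_i-P_{i+1}$. Their sum has tail $U_k=\sum_ip_iQ_{k-i}$.

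Fix $k$. Put $w_i=Q_{k-1-i}$ and $\rho_i=Q_{k-i}/Q_{k-1-i}$, with $0/0=0$. Both sequences are nonnegative and nondecreasing. The required inequality $U_{k+1}U_{k-1}\le U_k^2$ reads
$$\Big(\sum p_{i+1}w_i\rho_i\Big)\Big(\sum p_iw_i\Big)\le\Big(\sum p_iw_i\rho_i\Big)\Big(\sum p_{i+1}w_i\Big).$$
By linearity we may take $\rho_i=\mathbf 1_{i\ge m}$. After cancellation, the inequality is bilinear in the restrictions of $w$ to $i\ge m$ and to $i<m$. So we may take these restrictions to be the indicators of $[j,\infty)$ and $[l,m)$, with $l<m\le j$. The inequality becomes
$$P_{j+1}(P_l-P_m)\le P_j(P_{l+1}-P_{m+1}).$$
This is trivial if $P_m=0$. Otherwise it follows from $P_{j+1}\le\lambda P_j$ and $P_{l+1}\ge\lambda P_l$, where $\lambda=P_{m+1}/P_m$. ∎

**Lemma 3.2.** For each $K\ge1$ there is $c_K>0$ such that every rooted tree of order at most $KL$ satisfies the following for $x_0\le x\le4$:

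(a) $\sigma^2\ge c$ and $1-|\varphi(\theta)|\ge c\theta^2$;

(b) $1-|\varphi(\theta)|\ge c_K\sigma^2\vartheta^2$.

*Proof.* (a) Call a vertex *free* if it is addable or deletable. Every ideal has a free vertex. So one of the two depth-parity classes, say $W$, contains a free vertex with probability at least $\frac12$.

The set $S\setminus W$ determines which vertices of $W$ are free, and it determines the status of the others. Given $S\setminus W$, the free vertices of $W$ belong to $S$ independently, each with probability $x/(1+x)$. Both bounds follow.

(b) We have
$$1-|\varphi(\theta)|=\min_\alpha\mathbb E\big(1-\cos(\theta X-\alpha)\big),\qquad\sigma^2=\min_\alpha\mathbb E(X-\alpha)^2.$$
For $x_0\le x\le1$, all probabilities are within a factor $e^{K/12}$ of those at $x=1$. So assume $x\ge1$, where Lemma 3.1 applies.

Let $M$ be the largest integer with $\mathbb P(X\ge M)\ge\frac12$. Then $h_j/2\le\mathbb P(X=j)\le h_j\le h_M$ for $j\le M$. Put
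$$D=\sum_{j=0}^Mh_j(M-j+1)^2.$$
Since $\mathbb P(X\le M)>\frac12$, we have $M-X+1>1/(4h_M)$ with probability at least $\frac14$. Thus $D\ge1/(64h_M^2)$. Also $\mathbb P(X\ge M+i)\le(1-h_M)^i$ for $i\ge1$. Therefore
$$\sigma^2\le\mathbb E(X-M)^2\le D+2/h_M^2\le129D.$$

On $[0,M]$, write $h_j=\sum_t\beta_t\mathbf 1_{j>M-t}$, where $1\le t\le M+1\le 2KL$, $\beta_t\ge0$ and $\beta_1\le1$. Then $D\le\sum_t\beta_tt^3$. A sum over $t\ge2$ consecutive integers satisfies
$$\sum_j\big(1-\cos(\theta j-\alpha)\big)\ge t-\Big|\frac{\sin(t\theta/2)}{\sin(\theta/2)}\Big|\ge ct\min(1,t^2\theta^2)\ge\frac{c\,t^3\vartheta^2}{4K^2}.$$
Hence $1-|\varphi(\theta)|\ge cK^{-2}(D-1)\vartheta^2$. Combining this with (a) proves (b). ∎

The next proposition extends these bounds to forests of any size.

**Proposition 3.3.** There is an absolute $\delta>0$ with the following properties. Let $R$ be a nonempty $L$-branching forest of order $m$, and let $x\ge x_0$.

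(i) We have $\sigma^2\le CLm$. For complex $|w|\le\delta/L$, we have $\mathbb Ee^{w(X-\mu)}=e^{\Lambda(w)}$, where $\Lambda$ is analytic and $|\Lambda(w)|\le4\sigma^2|w|^2$.

(ii) If $x\le4$, then $|\varphi(\theta)|\le\exp(-c\sigma^2\vartheta^2)$.

(iii) If $x\le4$, $R$ is a tree and $\mu\ge m/4$, then $\sigma^2\ge cm/L$ and $|\varphi(\theta)|\le2\exp(-c\theta^2m/L)$.

*Proof.* A subscript $v$ refers to the random ideal of $T_v$, and a tilde denotes conditioning on this ideal being nonempty. Let $q_v=1/G_v(x)$ be the probability that it is empty. Sums over $u$ run over the children of $v$. By (1),

$$\tilde\sigma_v^2=\sum_u\sigma_u^2,\qquad\mu_v=(1-q_v)\tilde\mu_v,\qquad\sigma_v^2=(1-q_v)\tilde\sigma_v^2+q_v(1-q_v)\tilde\mu_v^2.\tag{7}$$

If $n_v\ge20$, applying (3) for $n_v/4\le j\le n_v/2$ gives
$$F_v(x)\tilde\sigma_v^2=\sum_{j\ge1}g_j(T_v)x^j(j-\tilde\mu_v)^2\ge cn_v^3e^{n_v/(48L)}.$$
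Put $E_v=e^{n_v/(96L)}$. By this estimate and (4), there is an absolute $C_0\ge1$ such that $\eta_v=C_0/(n_vE_v)$ satisfies

$$q_vE_v\le\eta_v,\qquad q_vE_vn_v^2\le\eta_v\tilde\sigma_v^2.\tag{8}$$

Fix $K=\lceil9600C_0\rceil$ and $\delta=1/(2K)$. Call $v$ *big* if $n_v>KL$. Call the maximal trees $T_y$ with $n_y\le KL$ *atoms*. The orders $n_v$ along a descending path are distinct, so the sum of $\eta_v$ over its big vertices is at most $96C_0/K\le1/100$.

For $v$ big or the root of an atom, let $V_v$ be the sum of the variances of the atoms in $T_v$. Then

$$V_v\le KLn_v,\qquad\sum_{y\in T_v\text{ big}}\eta_yV_y\le V_v/100.\tag{9}$$

For big $v$, (7) and (8) give $|\sigma_v^2-\tilde\sigma_v^2|\le\eta_v\tilde\sigma_v^2$. Iterating down to the atoms shows that $\sigma_v^2$ and $\tilde\sigma_v^2$ both lie in $[V_v/2,2V_v]$. In particular $\sigma^2\le2KLm$.

*Proof of (i).* We show by induction that $\Lambda_v$ exists and $|\Lambda_v|\le2V_v|w|^2$. For an atom we have $|w(X-\mu)|\le\frac12$. Thus $|\mathbb Ee^{w(X-\mu)}-1|\le0.6\sigma^2|w|^2\le0.15$, and so $|\Lambda|\le\sigma^2|w|^2$.

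For big $v$, put
$$\tilde\Lambda=\sum_u\Lambda_u,\qquad Z=\tilde\mu_vw+\tilde\Lambda,\qquad\zeta=q_v(e^{-Z}-1).$$
By induction and (9), $|Z|\le2n_v|w|$. Hence $e^{2|Z|}\le E_v$ and $|\zeta|\le\eta_v\le\frac12$. Since $\mathbb Ee^{wX_v}=e^Z(1+\zeta)$, the function $\Lambda_v$ exists, and
$$\Lambda_v-\tilde\Lambda=-q_v\tilde\Lambda+q_v(e^{-Z}-1+Z)+\big(\log(1+\zeta)-\zeta\big).$$
By (8), the modulus of this difference is at most
$$2\eta_vV_v|w|^2+2q_v|Z|^2e^{2|Z|}\le18\eta_vV_v|w|^2.$$
Summing these errors over the big vertices of $T_v$ and using (9) gives $|\Lambda_v|\le1.18V_v|w|^2$. This closes the induction. Summing over the components of $R$ proves (i).

*Proof of (ii).* Put $\gamma=\min(c_K,1/(96K))\,\vartheta^2$, so that $e^{\gamma V_v}\le E_v$. Define $W_v=V_v$ at the roots of atoms and $W_v=(1-\eta_v)\sum_uW_u$ at big vertices. Then $V_v/2\le W_v\le V_v$.

We claim that $|\varphi_v(\theta)|\le e^{-\gamma W_v}$. For atoms this follows from Lemma 3.2(b). For big $v$, put $y=\gamma\sum_uW_u$. By induction and (8),
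$$|\varphi_v(\theta)|\le q_v+(1-q_v)e^{-y}\le\exp(-y+q_vye^y)\le e^{-(1-\eta_v)y}.$$
This proves the claim, and (ii) follows by multiplying over components.

*Proof of (iii).* If $R$ is an atom, use Lemma 3.2(a). Otherwise, let $B$ be the set of big vertices in $S$, which is an ideal. Suppose $\alpha$ atom roots and $\beta$ big vertices are addable to $B$. Then $\beta\le m/(KL)$. No big vertex is a leaf, so (2) gives
$$|S|\le2L(\alpha+\beta)+KL\alpha\le(K+2)L\alpha+2m/K.$$
Thus $|S|\ge m/8$ implies $\alpha\ge cm/L$. In particular, $R$ has at least $cm/L$ atoms, so $\sigma^2\ge cm/L$ by Lemma 3.2(a).

Given $B$, the $\alpha$ available atoms carry independent random ideals. By Lemma 3.2(a),
$$|\varphi(\theta)|\le e^{-c\theta^2m/L}+\mathbb P(X<m/8).$$
By (i) and Markov's inequality, the last probability is at most $\exp(-\tau m/8+CLm\tau^2)$ for $0<\tau\le\delta/L$. Taking $\tau$ to be a small multiple of $1/L$ bounds it by $e^{-cm/L}$. ∎

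**Corollary 3.4.** Let $R$ be an $L$-branching forest and $x\ge x_0$.

(a) If $R$ is nonempty, then $\sup_t|\mathbb P(X\le\mu+t\sigma)-\mathcal N(t)|\le CL/\sigma$.

(b) There is an absolute integer $C_1\ge1$ such that, with $J=C_1L$, every interval $I$ of length at most $J$ satisfies
$$\mathbb P(X\in I)\le2\,\mathbb P(|X-\mu|\le J).$$

*Proof.* Apply the Schwarz lemma to $\Lambda(w)/w^2-\sigma^2/2$. It gives $|\Lambda(w)-\sigma^2w^2/2|\le CL\sigma^2|w|^3$ for $|w|\le\delta/L$. Hence

$$|\varphi(t/\sigma)-e^{-t^2/2}|\le C(L/\sigma)|t|^3e^{-t^2/4}\qquad(|t|\le c\sigma/L).\tag{10}$$

Esseen's smoothing inequality [5, §XVI.3] bounds the supremum in (a) by
$$\int_{-U}^U|\varphi(t/\sigma)-e^{-t^2/2}|\,\frac{dt}{|t|}+\frac CU$$
for every $U>0$. Taking $U=c\sigma/L$ proves (a).

If $\sigma\le J/2$, then (b) follows from Chebyshev's inequality. Otherwise, consider the normal law with mean $\mu$ and variance $\sigma^2$. It gives $[\mu-J,\mu+J]$ a mass $\Gamma\ge cJ/\sigma$, and it gives $I$ mass at most $\Gamma$. If $C_1$ is large enough, (a) shows that both true probabilities are within $\Gamma/3$ of these masses. ∎

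## 4. Three ranges of coefficients

In this section we fix an $L$-branching rooted tree with $n$ vertices and $\ell$ leaves. We write $\mu(x)$ for the mean at weight $x$, and keep $J=C_1L$.

**Proposition 4.1.** Suppose $n\ge CL^3$, $k\ge n/4$ and $\mu(x_0)\le k\le\mu(4)$. Then $g_{k-1}g_{k+1}\le(1-n^{-3})g_k^2$.

*Proof.* Choose $x\in[x_0,4]$ with $\mu(x)=k$, and put $p_j=\mathbb P(X=j)$. Fourier inversion gives

$$\sigma^3(2p_k-p_{k-1}-p_{k+1})=\frac{\sigma^3}{2\pi}\int_{-\pi}^\pi(2-2\cos\theta)\varphi(\theta)\,d\theta.\tag{11}$$

Consider any sequence of instances with $n/L^3\to\infty$. By Proposition 3.3(iii), $\sigma/L\to\infty$.

On $|\theta|\le1/L$, substitute $\theta=t/\sigma$. The new integrand $\sigma^2(2-2\cos(t/\sigma))\varphi(t/\sigma)$ is dominated by $t^2e^{-ct^2}$, by Proposition 3.3(ii). It converges to $t^2e^{-t^2/2}$ by (10). So this part of (11) tends to $1/\sqrt{2\pi}$.

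On $|\theta|>1/L$, take the geometric mean of the bounds in Proposition 3.3(ii) and (iii). This part has modulus at most
$$C\sigma^3e^{-c\sigma^2/L^2}(L/n)^{3/2}\le C(\sigma/L)^3e^{-c\sigma^2/L^2},$$
which tends to 0.

Thus (11) is at least $\frac14$ whenever $n/L^3$ exceeds an absolute constant. Since $\sigma\le n/2$,
$$\sqrt{p_{k-1}p_{k+1}}\le p_k-\frac1{8\sigma^3}\le(1-n^{-3})p_k.$$
The powers of $x$ cancel, which gives the result. ∎

The next lemma compares probabilities below the mean up to a constant factor, however small they are.

**Lemma 4.2.** Let $x=x_0$ and $b<\mu(x_0)$. Every interval $I\subseteq(-\infty,b]$ of length at most $J$ satisfies
$$\mathbb P(X\in I)\le50\,\mathbb P(|X-b|\le2J).$$

*Proof.* Reveal $S$ in depth-first order. At each step, the first undecided vertex $v$ is either accepted, or rejected together with all its descendants.

At any stage, let $A$ be the accepted set and $R$ the undecided forest. Given the history, $S\setminus A$ is a random ideal of $R$ at weight $x_0$. The conditional mean of $X$ is therefore $M=|A|+\mu_R$. It starts above $b$ and ends at $X$. Accepting $v$ cannot decrease $M$, and rejecting $v$ decreases it by $\mu_v$.

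*First crossings.* Let $\mathcal H$ be the set of histories $h$ during which $M$ has always exceeded $b$, but for which rejecting the next vertex $v=v_h$ would make $M\le b$. For $h\in\mathcal H$, let $A_h$ be the accepted set, and let $R_h$ be the undecided forest with $T_v$ removed. The overshoot
$$m_h=b-|A_h|-\mu_{R_h}$$
satisfies $0\le m_h<\mu_v$. Put $\pi_h=\mathbb P(|X_{R_h}-\mu_{R_h}|\le J)$.

On the event $X\in I$, some step is the first to make $M\le b$, and that step is a rejection. By Corollary 3.4(b),

$$\mathbb P(X\in I)\le2\sum_{h\in\mathcal H}\mathbb P(h)\,q_{v_h}\pi_h.\tag{12}$$

*Filling the overshoot.* If $m_h<L$, let $\mathcal J_h=\{0\}$. Otherwise, let $\mathcal J_h$ be the set of $L$ integers in $(m_h-L,m_h]$. Define weights
$$\omega(0)=1,\qquad\omega(j)=\frac2Le^{-j/(12L)}\quad(j\ge1).$$
Their total is at most 25.

Since $x_0\le1$, each leaf is present with probability at most $\frac12$. So $\mu_v\le n_v-\ell_v/2$, where $\ell_v$ counts the leaves of $T_v$. Thus (3) applies to $T_v$ for every $j\in\mathcal J_h$, and it gives
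$$\sum_{j\in\mathcal J_h}\omega(j)\,g_j(T_v)\,x_0^j\ge1.$$

Let $\mathcal E_h$ be the event that the history $h$ occurs, that $|S\cap T_v|\in\mathcal J_h$, and that $\big||S\cap R_h|-\mu_{R_h}\big|\le J$. Given $h$, the ideals in $T_v$ and $R_h$ are independent. Hence

$$\mathbb E\big[\omega(|S\cap T_{v_h}|)\mathbf 1_{\mathcal E_h}\big]\ge\mathbb P(h)\,q_{v_h}\pi_h.\tag{13}$$

On $\mathcal E_h$ we have $|X-b|\le L+J\le2J$.

*Multiplicity.* Fix $S$, and suppose $S\in\mathcal E_h$. In the exploration of $S$, we have $M>b$ until $v_h$ is examined. Once all of $T_{v_h}$ has been decided,
$$M=b-m_h+|S\cap T_{v_h}|\le b.$$
So $T_{v_h}$ contains the first vertex $v^*$ whose examination makes $M\le b$. This vertex depends only on $S$.

Thus $v_h$ lies on the path from the root to $v^*$, and $h$ is determined by $S$ and $v_h$. All proper ancestors of $v^*$ belong to $S$, so the numbers $|S\cap T_v|$ along that path are distinct. Consequently
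$$\sum_{h\in\mathcal H}\omega(|S\cap T_{v_h}|)\mathbf 1_{\mathcal E_h}\le25\cdot\mathbf 1_{|X-b|\le2J}.$$
Take expectations and use (12) and (13). ∎

**Proposition 4.3.** Suppose $n\ge CL^3$ and $n/4\le k\le\mu(x_0)$. Then $g_{k+1}>(1+1/n)g_k$.

*Proof.* Suppose not. Let $k^*$ maximize $g_j$ over $k-4J\le j\le k$. Then $g_{k^*+1}\le(1+1/n)g_{k^*}$, by assumption if $k^*=k$ and by maximality otherwise.

Let $I$ consist of the $J$ consecutive integers ending at $k-4J-100L$. They lie within $O(L)$ of $k^*$, and $k^*\ge n/5$. If $C$ is large enough, Lemma 2.2 therefore gives $g_j\ge g_{k^*}/2$ for all $j\in I$.

Apply Lemma 4.2 with $b=k-2J$. Since $x_0<1$, we obtain
$$\tfrac12J\,g_{k^*}x_0^{k-4J-100L}\le50(4J+1)\,g_{k^*}x_0^{k-4J}.$$
This implies $e^{100/12}\le500$, which is false. ∎

**Lemma 4.4.** If $\mu(4)\le k<n$, then $g_{k+1}\le\frac45g_k$.

*Proof.* The complement of $S$ is the disjoint union of the trees $T_v$ with $v$ addable. At $x=4$, a vertex $v$ is addable with probability at most $q_v\le4^{-n_v}$. At most $\ell$ vertices share any given value of $n_v$, since their trees $T_v$ are disjoint. Hence
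$$n-k\le n-\mu(4)\le\ell\sum_{j\ge1}j4^{-j}=\tfrac49\ell.$$
An ideal of size $k$ thus has at most $4\ell/9$ addable vertices. An ideal of size $k+1$ contains at least $5\ell/9$ leaves, and all of them are deletable. Double counting finishes the proof. ∎

## 5. Proofs of Theorems 1(a) and 2

Let $L=L(T)$, and suppose $T$ is not a path. Recall that deleting a centroid leaves components of order at most $n/2$. A centroid either has degree at least 3 or lies within distance $L-1$ of such a vertex along a bare path. We may therefore root $T$ at a vertex $r$ of degree at least 3 such that every component of $T-r$ has order at most
$$N=n/2+L-1.$$
This rooted tree is $L$-branching. For $k\ge1$, the number $g_k$ counts its $k$-vertex subtrees containing $r$.

**Proof of Theorem 1(a).** The hypothesis excludes paths. By Lemma 2.3, $s_k\le s_{k+1}$ for $2\le k\le n/2-L$.

We claim that

$$g_k\le s_k\le(1+n^{-10})g_k\qquad(k>n/2-L).\tag{14}$$

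For $k>N$, we have $s_k=g_k$. For $n/2-L<k\le N$, a $k$-vertex subtree avoiding $r$ is obtained from a component of $T-r$ by deleting fewer than $2L$ vertices. There are at most $n^{2L}$ such subtrees, whereas $g_k\ge\frac12e^{n/(24L)}$ by Lemma 2.1. Since $L\le n^{1/3}$ and $n$ is large, (14) follows.

Now suppose $s_k<s_{k-1}$, where $3\le k<n$. Then $k-1>n/2-L\ge n/4$. Proposition 4.3 and (14) force $k-1>\mu(x_0)$.

If $k\le\mu(4)$, then Proposition 4.1 and (14) give
$$s_{k+1}/s_k<s_k/s_{k-1}<1.$$
If $k>\mu(4)$, then Lemma 4.4 and (14) give $s_{k+1}<s_k$. So once the sequence decreases, it keeps decreasing. ∎

**Proof of Theorem 2.** First suppose $n\ge60L$, so that $T$ is not a path, and let $x\ge1$. Let $v\ne r$, and let $u$ be the child of $r$ with $v\in T_u$. By (1),
$$G_v(x)\le G_u(x),\qquad G_r(x)\ge G_u(x)\big(G_{T-T_u}(x)-1\big).$$
The tree $T-T_u$ is $L$-branching and has order at least $n/3$. Hence (4) gives

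$$\sum_{v\ne r}G_v(x)\le30e^{-n/(144L)}G_r(x).\tag{15}$$

(a) Write $z=xe^w$ with $x\ge1$ and $|w|\le2c/L$. By (1) and Proposition 3.3(i),
$$|\Phi_T(z)-G_r(z)|\le e^{n|w|}\sum_{v\ne r}G_v(x),\qquad|G_r(z)|\ge G_r(x)e^{-n|w|-CLn|w|^2}.$$
With (15), this shows that $\Phi_T(z)\ne0$ if $c$ is small and $n/L$ exceeds a suitable absolute constant $C_2\ge60$.

For $n\le C_2L$, decrease $c$ so that $n|\arg z|<\pi/2$. Every term of $\Phi_T(z)$ then has positive real part. The sharpness of the angle is proved after Lemma 7.1.

(b) We may assume $L\le c\sqrt\ell$, since otherwise the bound is trivial. In particular $n\ge60L$. Take $x=1$.

By (6), $\tilde\mu_v\ge\max(1,n_v/2)$. Since $q_v\le\frac12$, this gives $(1-q_v)\tilde\mu_v^2\ge n_v/4$. A single vertex has variance $\frac14$, so (7) and induction give $\sigma^2\ge\ell/4$.

By (15), the total variation distance between $X$ and $Y$ is $O((L/n)^2)$. Both variables take values in $[0,n]$, so $\mathbb EY=\mu+O(L)$ and $\operatorname{Var}Y=\sigma^2+O(L^2)$. The result now follows from Corollary 3.4(a). ∎

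## 6. Sharpness: proof of Theorem 1(b)

Let $3\le L\le m$ and $0\le f\le L$, and put $d=\lceil\log_2L\rceil$. Start with a path $v_0v_1\cdots v_{mL}$ and attach leaves as follows:

- $d$ leaves at each end of the path;
- one leaf at each $v_{iL}$ with $0<i<m$;
- $f$ further leaves at $r=v_{\lfloor m/2\rfloor L}$.

The resulting tree has $L(T)=L$ and order $n=m(L+1)+2d+f$.

Consider any sequence of these trees with $L\to\infty$ and $m=o(L^2)$. We show that their subtree sequences are eventually not unimodal. Passing to a subsequence, we may assume $2^d/L\to\lambda\in[1,2]$.

At most $n+n^22^{d+m/2}$ subtrees avoid $r$, and at least $2^{m-1}$ contain it. So a random subtree contains $r$ with probability tending to 1. Condition on this event.

Let $D_1,D_2$ be the numbers of path vertices missing at the two ends. They are independent. The value 0 has relative weight $2^d$, and each possible value $i\ge1$ has relative weight $2^{-\lfloor(i-1)/L\rfloor}$. Thus $D_1/L$ and $D_2/L$ converge in law to the probability measure on $[0,\infty)$ proportional to
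$$\lambda\delta_0+2^{-\lfloor y\rfloor}\,dy.$$

Given $D_1,D_2$, the number of attached leaves in the subtree is binomial with parameter $\frac12$ and $m+f+O(d+(D_1+D_2)/L)$ trials. As $m+f=o(L^2)$, this number is $(m+f)/2+o(L)$ in probability.

Let $Y$ be the order of the subtree. It follows that $\big(mL+(m+f)/2-Y\big)/L$ converges to a law whose restriction to $(-\infty,1)$ is proportional to
$$\lambda^2\delta_0+(2\lambda+y)\mathbf 1_{y>0}\,dy.$$
The intervals $[-\frac16,\frac16)$, $[\frac16,\frac12)$ and $[\frac12,\frac56)$ have masses proportional to
$$\lambda^2+\frac\lambda3+\frac1{72},\qquad\frac{2\lambda}3+\frac19,\qquad\frac{2\lambda}3+\frac29.$$
The middle mass is strictly the smallest.

Eventually, then, there are three consecutive blocks of $\lfloor L/3\rfloor$ indices, all greater than 2, for which the middle block has the strictly smallest sum of $s_k$. Its least term is smaller than the greatest term in each neighbouring block. So the sequence is not unimodal.

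Consequently there is $\varepsilon>0$ such that unimodality fails whenever $L\ge1/\varepsilon$ and $L\le m\le\varepsilon L^2$. Given large $n$, take $L=\lceil(n/\varepsilon)^{1/3}\rceil$. Let $m$ and $f$ be the quotient and remainder of $n-2d$ on division by $L+1$. These parameters satisfy the required inequalities. ∎

## 7. The annulus conjecture

For a nonempty rooted forest $R$, form a tree $R^{(m)}$ by joining a new vertex to all the roots of $m$ copies of $R$. Let $\Phi_R$ be the sum of the subtree polynomials of the components of $R$. Then
$$\Phi_{R^{(m)}}=zG_R^m+m\Phi_R.$$
The following lemma is of Beraha–Kahane–Weiss type [2], and its proof follows the approach of Sokal [12].

**Lemma 7.1.** If $|G_R(z_0)|=1$, then $R^{(m)}$ has subtree roots converging to $z_0$ as $m\to\infty$.

*Proof.* Otherwise some disc $D$ around $z_0$ is zero-free for infinitely many $m$. For those $m$, the functions $m^{-1}\log|\Phi_{R^{(m)}}|$ are harmonic and uniformly bounded above on $D$. They converge to $\max(0,\log|G_R|)$ wherever $|G_R|\ne1$ and $z\Phi_R\ne0$.

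By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function. By the open mapping theorem, $D$ contains nonempty open sets on which $|G_R|<1$ and on which $|G_R|>1$. The harmonic limit thus vanishes on an open set without vanishing identically, which is impossible. ∎

For example, let $R$ be a path with $L\ge2$ vertices rooted at an end. Then $G_R(e^{2\pi i/L})=1$, and $L(R^{(m)})=L$ for $m\ge3$. This proves the sharpness assertion in Theorem 2(a).

**Proof of Theorem 3(a).** Let $z_1$ be nonreal with $|1+z_1|<1$. Since $\arg(1+z_1)$ is not a multiple of $\pi$, there is $d\ge2$ with $\operatorname{Re}\big(z_1(1+z_1)^d\big)>0$. The star with $d$ leaves, rooted at its centre, has ideal polynomial $H(z)=1+z(1+z)^d$, and so $|H(z_1)|>1$.

Near $z_1$, the function
$$t(z)=-\frac{\log|H(z)|}{\log|1+z|}$$
is positive and continuous. It is not constant on any disc around $z_1$. Otherwise analytic continuation would give $|H(z)||1+z|^{t(z_1)}=1$ for all large $z$, which is false.

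So $t$ takes a positive rational value $p/q$ at points $z_0$ arbitrarily close to $z_1$. The forest $R$ consisting of $p$ isolated vertices and $q$ such stars has $|G_R(z_0)|=1$. Apply Lemma 7.1. Finally, the disc $|z+1|\le1$ contains the whole disc $|z+\frac12|<\frac12$ excluded by (A). ∎

**Proof of Theorem 3(b).** Take a path with $b$ vertices rooted at one end, and attach two paths with $2b-1$ vertices each to its other end. This rooted tree $R$ has
$$G_R(z)=\frac{z^b-1}{z-1}+z^b\Big(\frac{z^{2b}-1}{z-1}\Big)^2.$$
Put $z=\exp(\pi i/b+wb^{-3/2})$. As $b\to\infty$, locally uniformly in $w$,
$$b(z-1)^2z^{-b}G_R(z)=b(z-1)(1-z^{-b})+b(z^{2b}-1)^2\longrightarrow2\pi i+4w^2.$$
The limit vanishes at $w=\frac{\sqrt\pi}2(1-i)$. By Hurwitz's theorem, $G_R$ has a zero with
$$\operatorname{Re}z=1+\big(\tfrac{\sqrt\pi}2+o(1)\big)b^{-3/2}.$$

Fix $b$ large enough that this exceeds 1. Moving horizontally to the right from this zero, we reach a point $z_0$ with $|G_R(z_0)|=1$. By Lemma 7.1, subtree roots of $R^{(m)}$ converge to $z_0$. We have $|z_0+\frac12|>\frac32$, whereas the upper bound in (A) tends to $\frac32$. ∎

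**Proof of Theorem 3(c).** On a small disc $U$ around $-\frac12+\frac32i$, we have
$$|z|,\ |1+z|\ge1.58,\qquad|1+z+z^2|\ge1.49,\qquad|1+z+z^2+z^3|\ge2.5.$$
By (1), $|G_v|\ge1.58\prod_u|G_u|-1$ on $U$, where $u$ runs over the children of $v$. This has three consequences.

1. If $n_v\ge3$, then $|G_v|\ge2.5$. This follows by induction, since $1.58\cdot1.49^2-1>2.5$.
2. For all $v$, $|G_v|\ge1.1^{n_v}$. For $n_v\le9$ this follows from the bounds already given. For larger orders, use induction and $0.48\cdot1.1^9>1$.
3. If $v\in T_u$, then $|G_v|\le2|G_u|$. Indeed, once $|G_v|\ge2$, passing to a parent cannot decrease the modulus.

Root $T$ at a centroid $r$. If $v\in T_u$ and $u$ is a child of $r$, then
$$|F_v|\le4|G_u|,\qquad|F_r|\ge1.1^{n/2-1}|G_u|.$$
Hence, for all sufficiently large $n$,
$$\sum_{v\ne r}|F_v|\le4n\cdot1.1^{1-n/2}|F_r|<|F_r|$$
throughout $U$. So only finitely many trees have a subtree root in $U$. ∎

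**Remark.** The analogous unimodality problem for independent sets in forests is the subject of the recent preprints [6]. Their results are not used here.
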